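\documentclass[11pt,a4paper]{scrartcl}
\usepackage[UKenglish]{babel}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathptmx,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Geometric Ergodicity and $\beta$-Mixing of Contractive Time Series Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

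\begin{document}
\maketitle

\begin{abstract}
Every finite-dimensional recursion $Y_n=F(Y_{n-1},\epsilon_n)$ which contracts in the mean is shown to have a
geometrically ergodic and geometrically $\beta$-mixing stationary solution, provided that $F$ is locally Lipschitz, the
noise lives on a connected open set where it has a positive density, and a fractional moment is finite. No
irreducibility, controllability, differentiability or algebraic structure is assumed. The statement fails for disconnected
noise, for H\"older maps, in infinite dimension, and for contraction in $L^s$ with $s<1$. Geometric ergodicity is also
obtained for a class of multivariate GARCH models containing the asymmetric BEKK model.

The proofs rest on Stokes' theorem for Lipschitz maps, which yields a signed measure shared by the transition
probabilities from different starting points.
\end{abstract}

\section{Introduction}
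Many time series models, including nonlinear ARMA, GARCH and score-driven models, are specified by a recursion
$Y_n=F(Y_{n-1},\epsilon_n)$ with i.i.d.\ noise. Their long-run behaviour is usually studied in one of two ways. The first
is to show that $F$ contracts on average. This is often easy, and it gives a unique stationary solution which is weakly
dependent (see \cite{Bougerol,DedeckerPrieur,DiaconisFreedman,DoukhanWintenberger,WuShao}). However, weak dependence only
controls sufficiently continuous functions of the process. The second is the theory of Harris chains \cite{MeynTweedie}.
It gives convergence in total variation and $\beta$-mixing, which apply to all measurable functions, but it needs
irreducibility. This is hard to verify, because the noise typically has a smaller dimension than the state and the
stationary distribution may live on an unknown set of lower dimension. An example of Andrews \cite{Andrews} with Bernoulli
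noise shows that contraction alone does not imply mixing.

There are two general routes to irreducibility. One assumes that the noise can move the state in every direction of a given
space or manifold, usually in the form of a rank condition (see \cite[Chapter 7]{MeynTweedie} and
\cite{ChotardAuger,Shirikyan}, and \cite{Gissler} for Lipschitz maps). The other assumes a polynomial structure and finds
the state space as an algebraic variety. It goes back to Mokkadem \cite{Mokkadem}, was applied to many volatility models in
\cite{CarrascoChen}, and was extended by Boussama, Fuchs and Stelzer \cite{BFS} to the BEKK multivariate GARCH model of
\cite{EngleKroner}. Arguments for particular classes of models are given in
\cite{DoukhanNeumann,FrancqZakoian,MeitzSaikkonen,Pham}. For contractive recursions the closest earlier work is that of
Alsmeyer \cite{Alsmeyer}. He characterises Harris recurrence by a non-singularity condition on the transition
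probabilities, which has to be checked separately, and obtains geometric rates under further conditions, among them that
the support of the stationary distribution has interior points. Contraction is discussed in \cite[Remark 2.5 (iv)]{BFS} as
an alternative to algebraic geometry, with the reservation that it does not appear to deliver geometric ergodicity or an
irreducible state space.

We show that it delivers both. If $F$ is locally Lipschitz and the noise has a positive density on a connected state space,
then the usual contraction conditions and a fractional moment imply geometric ergodicity and geometric $\beta$-mixing.
Nothing has to be checked about the way in which the noise enters. To the best of our knowledge this is new even for
smooth $F$.

The idea is as follows. As the state is finite-dimensional, the map from $n$ noise values to the state attains a maximal
rank $k$. Changing the noise in the more distant past cannot raise this rank, so it sweeps out no $(k+1)$-dimensional
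volume. By Stokes' theorem it therefore leaves a certain signed measure of total mass one unchanged, and this measure is
dominated by the transition probabilities. Contraction ensures that two independent pasts can be deformed into each other
at finite cost. Working at the maximal rank is familiar from the orbit theorems of control theory
\cite{JakubczykSontag,Sussmann}, and the form of Stokes' theorem we use is the homotopy formula of geometric measure theory
\cite{Federer}.

In Section \ref{sec:main} we state the main result, give applications and counterexamples, and formulate a theorem on
multivariate GARCH models. Section \ref{sec:geometry} contains the geometric part of the argument. The two theorems are
proved in Sections \ref{sec:proof} and \ref{sec:garch}. The appendices collect the facts on Lipschitz maps and Markov chains
that we need.

\subsection*{Notation}
We write $|\cdot|$ for the Euclidean norm (the Frobenius norm for matrices), $\Leb$ for Lebesgue measure and $\Lip(G)$ for
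the Lipschitz constant of a map $G$. A \emph{curve} is a Lipschitz map $c$ defined on $[0,1]$, and $L(c)$ is its length.
The symmetric, positive semi-definite and positive definite $d\times d$ matrices are denoted by $\Sym_d$, $\Sym_d^+$ and
$\Sym_d^{++}$, and $A\le B$ means $B-A\in\Sym_d^+$. A linear map of $\Sym_d$ is \emph{positive} if it maps $\Sym_d^+$ into
itself. The letters $K\ge1$ and $\rho\in(0,1)$ stand for constants which may change from one statement to the next.

For probability measures we put $\|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|$. A stationary Markov chain with transition kernel $P$
and marginal distribution $\pi$ has the $\beta$-mixing coefficients
\begin{equation}\label{eq:beta}
\beta(n)=\int\|P^n(y,\cdot)-\pi\|\,\pi(dy),
\end{equation}
see \cite{Davydov}. It is \emph{geometrically $\beta$-mixing} if $\beta(n)\le K\rho^n$.

\section{Geometric Ergodicity and $\beta$-Mixing of Contractive Models}\label{sec:main}
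Let $S\subseteq\R^D$ be closed and non-empty, let $O\subseteq\R^m$ be open and connected, and let $F:S\times O\to S$. Let
$(\epsilon_n)_{n\in\Z}$ be an $O$-valued i.i.d.\ sequence, and let $\gamma$ be the density of the absolutely continuous part
of its distribution. We consider
\begin{equation}\label{eq:rec}
Y_n=F(Y_{n-1},\epsilon_n)
\end{equation}
and denote the transition kernel by $P$. The iterates are $F^0(y)=y$ and
$F^n(y,e_1,\dots,e_n)=F(F^{n-1}(y,e_1,\dots,e_{n-1}),e_n)$, and we abbreviate
$Y_n^y=F^n(y,\epsilon_1,\dots,\epsilon_n)$.

\begin{definition}\label{def:erg}
A \emph{stationary solution} of \eqref{eq:rec} is a solution such that $(Y_n,\epsilon_n)_{n\in\Z}$ is strictly stationary
and $\epsilon_n$ is independent of $(Y_j,\epsilon_j)_{j<n}$. A Markov chain with invariant distribution $\pi$ is
\emph{geometrically ergodic on} a Borel set $W$ if $\pi(W)=1$, $P(y,W)=1$ for $y\in W$, and
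\[
\|P^n(y,\cdot)-\pi\|\le K\rho^n(1+V(y)),\qquad y\in W,\ n\ge1,
\]
for some $\pi$-integrable function $V:W\to[0,\infty)$.
\end{definition}

Such a chain is positive Harris recurrent and aperiodic on $W$. By \eqref{eq:beta}, its stationary version is geometrically
$\beta$-mixing.

To state the moment condition, let $\ell(y,e,e')$ be the infimum of the lengths of the curves $t\mapsto F(y,\eta(t))$, where
$\eta$ is a polygonal path in $O$ from $e$ to $e'$. We only admit paths whose inner vertices have rational coordinates, so
that $\ell$ is measurable.

\begin{theorem}\label{th:main}
Suppose that
\begin{enumerate}
\item[(H1)] $F$ is Lipschitz on compact subsets of $S\times O$, and there are $\tau,r>0$ with
$\E[\ell(y,\epsilon_1,\epsilon_2)^\tau]\le K(1+|y|)^r$ for all $y\in S$,
\item[(H2)] either
\begin{enumerate}
\item[(a)] $\gamma>0$ almost everywhere on $O$, or
\item[(b)] $\int\gamma>0$ and all the maps $F^n(y,\cdot)$ are real analytic on $O^n$,
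\end{enumerate}
\item[(H3)] either
\begin{enumerate}
\item[(a)] $\E|Y_n^y-Y_n^{y'}|\le K\rho^n|y-y'|$ for all $y,y'\in S$ and all $n$, or
\item[(b)] there is $s>0$ such that $\E[\Lip(y\mapsto Y_n^y)^s]\le K\rho^n$ for all $n$.
\end{enumerate}
\end{enumerate}
Then \eqref{eq:rec} has a unique stationary solution, and the Markov chain is geometrically ergodic on a Borel set
$W\subseteq S$. In particular, the stationary solution is geometrically $\beta$-mixing.
\end{theorem}

\begin{remark}\label{rem:main}
\begin{enumerate}[(i)]
\item The moment condition in (H1) holds if $O$ is convex, $|\epsilon_1|$ has a finite moment of some positive order, and
$|F(y,e)-F(y,e')|\le K(1+|y|+|e|+|e'|)^q|e-e'|$ for some $q\ge0$. To see this, take $\eta$ to be a segment.
\item The two conditions in (H3) are the standard ones. Condition (a) is geometric moment contraction \cite{WuShao} of
order one, and it follows from that of any higher order. Condition (b) holds if $\Lip(F(\cdot,\epsilon_1))$ has a finite
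moment of some positive order and $\E\log\Lip(y\mapsto Y_p^y)<0$ for some $p$, as in \cite{Bougerol,DiaconisFreedman}. The
existence and uniqueness of the stationary solution are classical. The new part is the convergence in total variation.
\item One cannot take $W=S$ in general, even for linear models: consider $F(y,e)=(y_1/2,e)$ and a starting point with
$y_1\ne0$. See also \cite[Example 2.7]{BFS}. The set $W$ is constructed in \eqref{eq:VW}. The proof gives no explicit
value for the rate.
\item The $n$-step kernel of the chain $(Y_n,\epsilon_n)$ is $P^{n-1}$ followed by a fixed kernel. Hence this chain is
geometrically $\beta$-mixing too, and so is any measurable function of finitely many of its consecutive values. The limit
theorems of \cite{DMR94,DMR95}, for instance, apply to such functions without any continuity assumption.
\end{enumerate}
\end{remark}

\begin{example}
Let $O=\R^m$ and let the noise have an almost everywhere positive density and a finite moment of some positive order. Then
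the following processes are geometrically $\beta$-mixing.
\begin{enumerate}[(i)]
\item Every nonlinear ARMA process $X_n=G(X_{n-1},\dots,X_{n-p},\epsilon_n,\dots,\epsilon_{n-q})$ in $\R^d$ for which $G$ is
Lipschitz and $|G(x,e)-G(x',e)|\le\sum_ja_j|x_j-x_j'|$ with $\sum_ja_j<1$. Here the state consists of the lagged values of
$X$ and $\epsilon$. For $q=0$ it suffices that the last inequality holds in the mean, which is the condition of
\cite{DoukhanWintenberger} for finite memory.
\item The state $Y_n=\sigma(MY_{n-1}+N\epsilon_n+b)$ of a recurrent network in which $\sigma$ is $1$-Lipschitz and $M$ has
operator norm less than one. The noise may be one-dimensional, and $\sigma$ may be constant on large sets.
\item The stationary solution of $Y_n=A(\epsilon_n)Y_{n-1}+B(\epsilon_n)$, if the top Lyapunov exponent is negative and $A,B$
have local Lipschitz constants of polynomial growth. This covers threshold GARCH and bilinear models of any order, and their
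multivariate versions which can be written in this form. If $A$ and $B$ are polynomials, then by (H2)(b) any noise with a
non-trivial absolutely continuous part and a fractional moment will do.
\end{enumerate}
\end{example}

The next two examples show that the natural weakenings of the hypotheses are false. In each case $P^n(y,\cdot)$ is singular
with respect to $\pi$, so that $\beta(n)=1$ for all $n$.

\begin{example}
\begin{enumerate}[(i)]
\item \emph{Disconnected noise.} Let $F(y,e)=y/2+g(e)$, where $g$ is smooth and equals $0$ on $(-\infty,-1]$ and $1$ on
$[1,\infty)$. Let the noise be uniform on $(-2,-1)\cup(1,2)$. This is the process of \cite{Andrews}: $\pi$ is uniform on
$[0,2]$ and $P^n(y,\cdot)$ has finite support.
\item \emph{H\"older maps.} Given $\alpha<1$, take the same $F$ with Gaussian noise, where $g$ is an $\alpha$-H\"older Cantor
function which is locally constant off a null set. Then $g(\epsilon_1)$ and $P^n(y,\cdot)$ are discrete. If $\pi$ had atoms,
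those of maximal mass would form a finite set $A$. This set would contain $2(a-z)$ for every $a\in A$ and each of the
infinitely many atoms $z$ of $g(\epsilon_1)$, which is impossible.
\item \emph{Infinite dimension.} For Gaussian noise the process $Y_n=(2^{-j}\epsilon_{n-j})_{j\ge0}$ solves a linear
contractive recursion in the space of square summable sequences, and $Y_n$ determines $Y_0$.
\end{enumerate}
\end{example}

\begin{example}\label{ex:solenoid}
\emph{The exponent one in} (H3)(a) \emph{is optimal.} Fix $s\in(0,1)$. We construct a Lipschitz recursion on a compact subset
of $\R^4$ which has Gaussian noise, satisfies $\E|Y_n^y-Y_n^{y'}|^s\le K2^{-n}|y-y'|^s$, and is not $\beta$-mixing.

Let $\mathbb T=\R/\Z$, and let $\langle x\rangle$ be the distance of $x\in\mathbb T$ from zero. Consider the dyadic solenoid
\[
S=\{\theta=(\theta_j)_{j\ge0}:\ \theta_j\in\mathbb T,\ 2\theta_{j+1}=\theta_j\},\qquad
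d(\theta,\theta')=\sum_{j\ge0}\lambda^j\langle\theta_j-\theta_j'\rangle,
\]
with $\lambda\in(0,1/3]$, and the injective homomorphism $\psi:\R\to S$, $\psi(x)=(2^{-j}x\bmod1)_j$. Let $\mathbf e$ be the
usual identification of $\mathbb T$ with the unit circle. The Smale--Williams embedding
$\iota(\theta)=(\mathbf e(\theta_0),\sum_{j\ge1}\lambda^j\mathbf e(\theta_j))\in\mathbb C^2$ is bi-Lipschitz. Indeed,
$|\iota(\theta)-\iota(\theta')|\le7d(\theta,\theta')$. Conversely, write $\theta=\theta'+\psi(x)+\zeta$ with
$|x|=\langle\theta_0-\theta_0'\rangle$ and $\zeta_0=0$. Let $J\le\infty$ be the first index with $\zeta_J\neq0$, so that
$\zeta_J=1/2$ if $J$ is finite. Then $d(\theta,\theta')\le2|x|+\lambda^J$, whereas
$|\iota(\theta)-\iota(\theta')|\ge\max(4|x|,\lambda^J-14|x|)$. We may therefore work with the metric $d$.

Let $I\subset\mathbb T$ be an arc of length $1/M$, and let $h:\mathbb T\to\R$ be continuous with slope $2M-2$ on $I$ and
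slope $-2$ elsewhere. For standard Gaussian noise $(u,v)\in\R^2$ put
\[
\theta^+=F(\theta,u,v)=2\theta+\psi\big(u+h(\theta_0+v)\big).
\]
The map $x\mapsto2x+h(x)$ of $\mathbb T$ is $2M$-Lipschitz and constant off $I$, and $v\bmod1$ has a density bounded by $2$.
Put $a=\langle\theta_0-\theta_0'\rangle$. Then $\langle\theta_0^+-\theta_0'^+\rangle$ is at most $2Ma$, and it vanishes
outside an event of probability at most $4/M$. For $j\ge1$ we have
$\langle\theta_j^+-\theta_j'^+\rangle\le\langle\theta_{j-1}-\theta_{j-1}'\rangle+2^{1-j}Ma$. Hence
\[
\E\,d(\theta^+,\theta'^+)^s\le\big(8M^{s-1}+(1+2M)^s\lambda^s\big)\,d(\theta,\theta')^s\le\tfrac12\,d(\theta,\theta')^s,
\]
if we choose first $M$ large and then $\lambda$ small. As in Proposition \ref{prop:stat} below, there is a unique stationary
distribution $\pi$.

Call the cosets of $\psi(\R)$ leaves. Doubling permutes the leaves, and $F(\cdot,u,v)$ maps a leaf $\Lambda$ into
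$2\Lambda$. Thus $P^n(\theta,\cdot)$ is carried by one leaf, and $\pi(2\Lambda)=\pi(\Lambda)$. If $\pi(\Lambda)>0$, then
$2^p\Lambda=\Lambda$ for some $p\ge1$. Identifying $\Lambda$ with $\R$, the $p$-step chain on $\Lambda$ has the form
$x_i=2^px_{i-1}+N_i+b_i$, with $N_i$ i.i.d.\ Gaussian and $b_i$ uniformly bounded. Now $2^{-pi}x_i-x_0$ converges to the sum
of a Gaussian variable independent of $x_0$ and a bounded one. So $|x_i|\to\infty$ with positive probability, and this chain
has no invariant probability measure. This contradiction shows that $\pi$ charges no leaf.
\end{example}

The geometric argument is also useful when no contraction of the form (H3) is available. We illustrate this with the
multivariate GARCH$(p,q)$ model
\begin{equation}\label{eq:garch}
X_n=\Sigma_n^{1/2}\epsilon_n,\qquad
\Sigma_n=C+\sum_{i=1}^qh_i(X_{n-i})+\sum_{j=1}^p\cB_j(\Sigma_{n-j}).
\end{equation}
Here $p,q\ge1$, $C\in\Sym_d^{++}$, the $\cB_j$ are positive linear maps, and the $h_i:\R^d\to\Sym_d^+$ are locally Lipschitz
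with $h_i(tx)=t^2h_i(x)$ for $t\ge0$. As in \cite{BFS} we use the Markov chain
\[
Y_n=(\Sigma_n,\dots,\Sigma_{n-p+1},X_n,\dots,X_{n-q+1})\quad\text{on}\quad
S=\{\Sigma\in\Sym_d:\Sigma\ge C\}^p\times(\R^d)^q.
\]
It satisfies $Y_n=\varphi(Y_{n-1},X_n)$ for a locally Lipschitz map $\varphi:S\times\R^d\to S$. Under (K2) below the equation
$\bar\Sigma=C+\sum_j\cB_j(\bar\Sigma)$ has a unique solution, and $\bar\Sigma\ge C$. Put
$T=(\bar\Sigma,\dots,\bar\Sigma,0,\dots,0)$, and let $W$ be the Euclidean closure of the orbit
$\bigcup_{n\ge1}\varphi^n(T,(\R^d)^n)$.

\begin{theorem}\label{th:garch}
Suppose that
\begin{enumerate}
\item[(K1)] $\E|\epsilon_1|^2<\infty$ and $\gamma$ is bounded away from zero on a neighbourhood of the origin,
\item[(K2)] there are positive linear maps $\cA_i$ with $\E[h_i(\Sigma^{1/2}\epsilon_1)]\le\cA_i(\Sigma)$ for all
$\Sigma\in\Sym_d^{++}$ such that $\sum_i\cA_i+\sum_j\cB_j$ has spectral radius less than one.
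\end{enumerate}
Then \eqref{eq:garch} has a stationary solution, which is unique in distribution and satisfies $X_n\in L^2$ and
$\Sigma_n\in L^1$. The chain $(Y_n)$ is geometrically ergodic on $W$, and the stationary solution is geometrically
$\beta$-mixing.
\end{theorem}

\begin{remark}
Let $\E[\epsilon_1\epsilon_1^t]=I_d$. For the BEKK model one can take equality in (K2). This gives the conclusions of
\cite[Theorem 2.4 (i)]{BFS} without algebraic geometry, although (K1) is not the same as the assumption on the noise made
there. The asymmetric BEKK model of \cite{KronerNg} has $h(x)=Axx^tA^t+Gx^-(x^-)^tG^t$, where $x^-$ is the componentwise
negative part, and is not polynomial. Since $x^-(x^-)^t\le d\diag(x_1^2,\dots,x_d^2)$, one admissible choice for it is
$\cA(\Sigma)=A\Sigma A^t+d\,G\diag(\Sigma_{11},\dots,\Sigma_{dd})G^t$.
\end{remark}

\section{The Geometry of Lipschitz Recursions}\label{sec:geometry}
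This section is deterministic. We only assume that $S$ is closed, that $O$ is open and connected, and that
$F:S\times O\to S$ is Lipschitz on compact sets. The iterates $F^n$ are then Lipschitz on compact subsets of $S\times O^n$.
An integer $k\ge0$ is fixed throughout.

\subsection{Maps of Bounded Rank}
A locally Lipschitz map $G:\Omega\to\R^D$ on an open set $\Omega\subseteq\R^N$ is differentiable almost everywhere. We say
that $G$ has \emph{rank at most $k$} if its derivative has rank at most $k$ almost everywhere.

\begin{lemma}\label{lem:rank}
\begin{enumerate}[(i)]
\item If the maps $G_j$ have rank at most $k$ and converge to $G$ locally uniformly, with locally uniformly bounded Lipschitz
constants, then $G$ has rank at most $k$.
\item If $G$ has rank at most $k$ and $g:\Omega'\to\Omega$ is locally Lipschitz on an open set $\Omega'\subseteq\R^{N'}$,
then $G\circ g$ has rank at most $k$.
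\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Theorem \ref{th:minors} all minors of order $k+1$ of $DG$ vanish almost everywhere.

(ii) Let $B$ be a ball whose closure lies in $\Omega'$. Choose a Borel null set $\mathcal N\subset\Omega$ outside of which $G$
is differentiable with a derivative of rank at most $k$. By Fubini's theorem, for almost every small $w\in\R^N$ we have
$g(x)+w\notin\mathcal N$ for almost every $x\in B$. For these $w$ the chain rule shows that $G(g(\cdot)+w)$ has rank at most
$k$ on $B$. Now let $w\to0$ and use (i).
\end{proof}

\subsection{Horizontal Curves}
\begin{definition}
A curve $c$ in $S$ is \emph{horizontal} if for every $n\ge1$ the map $(t,e)\mapsto F^n(c(t),e)$ has rank at most $k$ on
$(0,1)\times O^n$. The \emph{horizontal distance} $\delta(y,y')\in[0,\infty]$ is the infimum of the lengths of the horizontal
curves from $y$ to $y'$.
\end{definition}

\begin{lemma}\label{lem:horizontal}
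\begin{enumerate}[(i)]
\item Suppose that $F^n(y,\cdot)$ has rank at most $k$ for every $n$. Then $t\mapsto F^j(y,\eta(t))$ is horizontal for every
$j\ge1$ and every curve $\eta$ in $O^j$.
\item If $c$ is horizontal and $e\in O^j$, then $t\mapsto F^j(c(t),e)$ is horizontal.
\item Concatenations and bi-Lipschitz reparametrisations of horizontal curves are horizontal. So are uniform limits of
horizontal curves with bounded Lipschitz constants.
\item The function $\delta$ is symmetric, satisfies the triangle inequality, and is lower semicontinuous on $S\times S$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) apply Lemma \ref{lem:rank} (ii) to $F^{j+n}(y,\cdot)$ and $g(t,e')=(\eta(t),e')$. For (ii) apply it to
$F^{j+n}(c(\cdot),\cdot)$ and $g(t,e')=(t,e,e')$. Part (iii) follows from the definition and Lemma \ref{lem:rank}, and it
gives the first two claims of (iv).

Let $c$ be a horizontal curve and $\varepsilon>0$. The map $\sigma(t)=(L(c|_{[0,t]})+\varepsilon t)/(L(c)+\varepsilon)$ is a
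bi-Lipschitz bijection of $[0,1]$, and $\Lip(c\circ\sigma^{-1})\le L(c)+\varepsilon$. Hence, if $(y_j,y_j')\to(y,y')$ and
$\delta(y_j,y_j')<a<\infty$, there are horizontal curves from $y_j$ to $y_j'$ with Lipschitz constant at most $a$. By the
Arzel\`a--Ascoli theorem a subsequence converges uniformly. The limit is a horizontal curve from $y$ to $y'$ of length at most
$a$. This proves lower semicontinuity.
\end{proof}

\subsection{Overlap of the Image Measures}
The next theorem is the key step. Near a point where the noise attains the rank $k$, the images of Lebesgue measure overlap
uniformly along horizontal curves.

\begin{theorem}\label{th:overlap}
Let $y^*\in S$ and $n\ge1$. Let $E\subseteq O^n$ be a Borel set of positive Lebesgue measure at every point of which
$F^n(y^*,\cdot)$ is differentiable with a derivative of rank $k$. Then there are $\eta,\alpha>0$ with the following property.
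If $y$ and $y'$ are joined by a horizontal curve contained in $\{z:|z-y^*|<\eta\}$, then
\begin{equation}\label{eq:overlap}
\Leb\{e\in E:F^n(y,e)\in A\}+\Leb\{e\in E:F^n(y',e)\notin A\}\ge\alpha
\end{equation}
for all Borel sets $A\subseteq\R^D$.
\end{theorem}
\begin{proof}
Write $H_y=F^n(y,\cdot)$. If $k=0$ and $c$ is horizontal, then $(t,e)\mapsto H_{c(t)}(e)$ is constant, because $O^n$ is
connected. Thus $H_y=H_{y'}$ and the claim is clear. Let $k\ge1$.

(1) \emph{Coordinates.} Let $e^*\in E$ be a Lebesgue density point of $E$. Choose orthonormal coordinates
$e=(u,v)\in\R^k\times\R^{mn-k}$ centred at $e^*$ such that $\{u=0\}$ is the kernel of $DH_{y^*}(e^*)$. If $mn=k$, the variable
$v$ and the averages over it are omitted. There is an affine map $\Pi:\R^D\to\R^k$ with
\[
\Pi H_{y^*}(u,v)=u+o(|u|+|v|).
\]
Let $\Lambda$ be a common Lipschitz constant of the maps $\Pi H_y$, where $y\in S$ and $|y-y^*|\le1$, on a closed ball in
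$O^n$ centred at $e^*$. Let $\chi_1$ be a smooth probability density on $\R^k$ which is supported in $\{|x|\le1/2\}$, and put
\[
c_0=\Lambda^k\,\sup\chi_1\,\Leb\{x\in\R^k:|x|<1\}.
\]
For $r>0$ let $B=\{|u|<r\}$, $B'=\{|v|<r\}$ and $Z=B\times B'$. As $c_0$ does not depend on $r$, we can fix $r$ so small that
$\bar Z$ lies in the above ball, that $|\Pi H_{y^*}(u,v)-u|\le r/8$ on $\bar Z$, and that
\begin{equation}\label{eq:density}
\Leb(Z\setminus E)\le\Leb(Z)/(4c_0).
\end{equation}
Then we fix $\eta\in(0,1]$ such that
\begin{equation}\label{eq:close}
|\Pi H_y(u,v)-u|\le r/4\qquad\text{for }(u,v)\in\bar Z,\ y\in S,\ |y-y^*|<\eta.
\end{equation}

(2) \emph{A signed measure.} Put $\chi(x)=r^{-k}\chi_1(x/r)$. For $y\in S$ with $|y-y^*|<\eta$ define a finite signed measure
on $\R^D$ by
\[
\mu_y(A)=\frac1{\Leb(B')}\int_{B'}\int_B1_A(H_y(u,v))\;\chi(\Pi H_y(u,v))\,\det D_u(\Pi H_y)(u,v)\,du\,dv.
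\]
The product of the last two factors is bounded in absolute value by $r^{-k}\Lambda^k\sup\chi_1=c_0/\Leb(B)$. Therefore
\begin{equation}\label{eq:dom}
\mu_y(A)\le\frac{c_0}{\Leb(Z)}\Leb\{e\in Z:H_y(e)\in A\}.
\end{equation}

(3) \emph{Its total mass is one.} Fix $v\in B'$ and let $G(t,u)=(1-t)u+t\,\Pi H_y(u,v)$. By \eqref{eq:close} we have
$|G(t,u)|\ge3r/4$ for $|u|=r$. The form $\omega_0=\chi\,dx_1\wedge\dots\wedge dx_k$ on $\R^k$ is closed and supported in
$\{|x|\le r/2\}$. So Lemma \ref{lem:stokes} gives
\[
\int_B\chi(\Pi H_y)\det D_u(\Pi H_y)\,du=\int_B\chi(u)\,du=1,
\]
and hence $\mu_y(\R^D)=1$.

(4) \emph{It is constant along horizontal curves.} Let $c$ be a horizontal curve from $y$ to $y'$ in
$\{z:|z-y^*|<\eta\}$. Fix $v\in B'$ and $f\in C_c^\infty(\R^D)$, and put
\[
G(t,u)=H_{c(t)}(u,v),\qquad\omega=f\cdot\Pi^*\omega_0.
\]
By \eqref{eq:close}, $G([0,1]\times\partial B)$ does not meet the support of $\omega$. By Lemma \ref{lem:rank} (ii), $G$ has
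rank at most $k$, so the pull-back of the $(k+1)$-form $d\omega$ vanishes almost everywhere. Lemma \ref{lem:stokes} yields
\[
\int_BH_y(\cdot,v)^*\omega=\int_BH_{y'}(\cdot,v)^*\omega.
\]
Averaging over $v$ gives $\int f\,d\mu_y=\int f\,d\mu_{y'}$. As $f$ was arbitrary, $\mu_y=\mu_{y'}$.

(5) By (3) and (4) we have $1=\mu_y(A)+\mu_{y'}(A^c)$. Together with \eqref{eq:dom} this gives
\[
\Leb\{e\in Z:H_y(e)\in A\}+\Leb\{e\in Z:H_{y'}(e)\notin A\}\ge\Leb(Z)/c_0.
\]
Removing $Z\setminus E$ from both sets and using \eqref{eq:density}, we obtain \eqref{eq:overlap} with
$\alpha=\Leb(Z)/(2c_0)$.
\end{proof}

\section{Proof of the Main Theorem \ref{th:main}}\label{sec:proof}
Throughout this section we assume (H1), (H2) and (H3).

\subsection{The Stationary Solution}
\begin{lemma}\label{lem:length}
For every sufficiently small $s\in(0,1]$ there are $K$ and $\rho$ such that
\begin{equation}\label{eq:length}
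\E|Y_n^y-Y_n^{y'}|^s\le K\rho^n|y-y'|^s,\qquad
\E\big[L(t\mapsto Y_n^{c(t)})^s\big]\le K\rho^nL(c)^s
\end{equation}
for all $n\ge0$, all $y,y'\in S$ and all curves $c$ in $S$.
\end{lemma}
\begin{proof}
By Jensen's inequality it suffices to find one such $s>0$. Under (H3)(b) the claim is immediate. Under (H3)(a) take $s=1$.
The length of a curve is the increasing limit of the lengths of its inscribed dyadic polygons. We apply (H3)(a) to each edge
and use monotone convergence.
\end{proof}

The proof of the next proposition is the usual backward iteration (see \cite{DiaconisFreedman,WuShao}).

\begin{proposition}\label{prop:stat}
There is a unique stationary solution. Its marginal distribution $\pi$ is the weak limit of $P^n(y,\cdot)$ for every $y\in S$.
Moreover, for all sufficiently small $s>0$,
\begin{equation}\label{eq:ell}
\int\E[\ell(y,\epsilon_1,\epsilon_2)^s]\,\pi(dy)<\infty.
\end{equation}
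\end{proposition}
\begin{proof}
Fix $y_0\in S$ and an exponent $s_0\le\tau$ as in Lemma \ref{lem:length}. We have $|F(y_0,e)-F(y_0,e')|\le\ell(y_0,e,e')$, so
(H1) and Fubini's theorem give $\E|F(y_0,\epsilon_1)-y_0|^{s_0}<\infty$. By \eqref{eq:length} the variables
$Z_{n,j}=F^j(y_0,\epsilon_{n-j+1},\dots,\epsilon_n)$ satisfy $\sum_j\E|Z_{n,j+1}-Z_{n,j}|^{s_0}<\infty$. Hence they converge
almost surely, as $j\to\infty$, to some $Y_n\in S$ with $\E|Y_n|^{s_0}<\infty$. By continuity of $F$ this is a stationary
solution. The first inequality in \eqref{eq:length} also shows that $P^n(y,\cdot)\to\pi$ weakly, and that
$Z_{n,j}\to\tilde Y_n$ in probability for any stationary solution $\tilde Y$. Finally, for $s\le\tau$ we have
$\E[\ell(y,\epsilon_1,\epsilon_2)^s]\le(K(1+|y|)^r)^{s/\tau}$, and this is $\pi$-integrable if $rs/\tau\le s_0$.
\end{proof}

From now on $s\in(0,1]$, $K$ and $\rho$ are fixed such that \eqref{eq:length} and \eqref{eq:ell} hold.

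\subsection{The State Space}
Let $k$ be the smallest integer $k\ge0$ such that $F^n(y,\cdot)$ has rank at most $k$ for all $y\in\supp\pi$ and all $n\ge1$.
It exists and is at most $D$. Horizontal curves and the distance $\delta$ now refer to this $k$. Lemma \ref{lem:horizontal}
(i) gives
\begin{equation}\label{eq:onestep}
\delta(F(y,e),F(y,e'))\le\ell(y,e,e'),\qquad y\in\supp\pi,\ e,e'\in O.
\end{equation}
By Lemma \ref{lem:horizontal} (ii) the image of a horizontal curve under $y\mapsto Y_n^y$ is horizontal. So
\eqref{eq:length} implies
\begin{equation}\label{eq:contr}
\E\big[\delta(Y_n^y,Y_n^{y'})^s\big]\le K\rho^n\delta(y,y')^s,\qquad y,y'\in S.
\end{equation}
Note that $\delta^s$ satisfies the triangle inequality and is Borel measurable, by Lemma \ref{lem:horizontal} (iv). We define
\begin{equation}\label{eq:VW}
V(y)=\int\delta(y,z)^s\,\pi(dz),\qquad W=\{y\in S:V(y)<\infty\}.
\end{equation}

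\begin{proposition}\label{prop:finite}
We have $\pi(V)<\infty$. In particular, $\pi(W)=1$.
\end{proposition}
\begin{proof}
Let $Z$ have distribution $\pi$, let $(\epsilon_i')$ be a copy of the noise, and let $Z$, $(\epsilon_i)$ and $(\epsilon_i')$
be independent. Put $Z_i'=F^i(Z,\epsilon_1',\dots,\epsilon_i')$, which has distribution $\pi$. For $0\le i\le j$ put
\[
U_{j,i}=F^j(Z,\epsilon_1',\dots,\epsilon_i',\epsilon_{i+1},\dots,\epsilon_j).
\]
For $i\ge1$, the points $U_{j,i-1}$ and $U_{j,i}$ are the images of $F(Z_{i-1}',\epsilon_i)$ and $F(Z_{i-1}',\epsilon_i')$
under the map $F^{j-i}(\cdot,\epsilon_{i+1},\dots,\epsilon_j)$, which is independent of these two points. Thus
\eqref{eq:contr} and \eqref{eq:onestep} give
\[
\E\big[\delta(U_{j,0},U_{j,j})^s\big]\le\sum_{i=1}^jK\rho^{j-i}\,\E\big[\ell(Z_{i-1}',\epsilon_i,\epsilon_i')^s\big]
\le\frac K{1-\rho}\int\E[\ell(y,\epsilon_1,\epsilon_2)^s]\,\pi(dy).
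\]
The right-hand side is finite by \eqref{eq:ell} and does not depend on $j$. Given $Z$, the variables $U_{j,0}$ and $U_{j,j}$
are independent with distribution $P^j(Z,\cdot)$. Their joint distribution therefore converges weakly to $\pi\otimes\pi$. As
$\delta^s$ is non-negative and lower semicontinuous, the portmanteau theorem shows that
$\pi(V)=\int\delta^s\,d(\pi\otimes\pi)$ obeys the same bound.
\end{proof}

\subsection{Foster--Lyapunov Condition}
\begin{proposition}\label{prop:drift}
For all $n\ge1$ we have $P^nV\le K\rho^nV+\pi(V)$. In particular, $P(y,W)=1$ for $y\in W$.
\end{proposition}
\begin{proof}
Let $Z$ have distribution $\pi$ and be independent of the noise. The triangle inequality gives
$V(Y_n^y)\le\delta(Y_n^y,Y_n^Z)^s+V(Y_n^Z)$. We take expectations, using \eqref{eq:contr} and the fact that $Y_n^Z$ has
distribution $\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
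By Propositions \ref{prop:stat}, \ref{prop:finite} and \ref{prop:drift} it remains to verify condition \eqref{eq:dobrushin}
of Theorem \ref{th:harris} on $W$.

By the definition of $k$ there are $y^*\in\supp\pi$ and $n\ge1$ such that $F^n(y^*,\cdot)$ has a derivative of rank exactly
$k$ on a Borel set $E_0\subseteq O^n$ of positive measure. Under (H2)(a) the product $\gamma(e_1)\cdots\gamma(e_n)$ is
positive almost everywhere on $E_0$. Under (H2)(b) we may take $E_0$ of full measure in $O^n$, because an analytic minor which
does not vanish identically on the connected set $O^n$ vanishes only on a null set. In both cases there is $\varepsilon>0$
such that
\[
E=\{e\in E_0:\gamma(e_1)\cdots\gamma(e_n)\ge\varepsilon\}
\]
has positive measure. Let $\eta$ and $\alpha$ be given by Theorem \ref{th:overlap}. For all $z\in S$ we have
$P^n(z,A)\ge\varepsilon\Leb\{e\in E:F^n(z,e)\in A\}$. Hence \eqref{eq:overlap} gives
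$P^n(z,A)+P^n(z',A^c)\ge\varepsilon\alpha$ for all $A$, that is,
\begin{equation}\label{eq:local}
\|P^n(z,\cdot)-P^n(z',\cdot)\|\le1-\varepsilon\alpha,
\end{equation}
whenever $z$ and $z'$ are joined by a horizontal curve in the open ball of radius $\eta$ around $y^*$.

Let $R>0$ and $V(y)+V(y')\le R$. Take $Z$ as in the last proof and consider the event
\[
\mathcal E_j=\big\{|Y_j^Z-y^*|<\eta/3,\ \ \delta(Y_j^y,Y_j^Z)<\eta/3,\ \ \delta(Y_j^{y'},Y_j^Z)<\eta/3\big\}.
\]
On $\mathcal E_j$ the points $Y_j^y$ and $Y_j^{y'}$ are joined, through $Y_j^Z$, by a horizontal curve in that ball. The number
$\zeta=\pi\{z:|z-y^*|<\eta/3\}$ is positive, since $y^*\in\supp\pi$. By \eqref{eq:contr} and Markov's inequality,
\[
\mathbb P(\mathcal E_j)\ge\zeta-(3/\eta)^sK\rho^jR.
\]
This is at least $\zeta/2$ for some $j$ depending only on $R$. With \eqref{eq:local} we obtain
\[
\|P^{j+n}(y,\cdot)-P^{j+n}(y',\cdot)\|\le\E\big\|P^n(Y_j^y,\cdot)-P^n(Y_j^{y'},\cdot)\big\|\le1-\varepsilon\alpha\zeta/2.
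\]
This is \eqref{eq:dobrushin}. Theorem \ref{th:harris} now gives geometric ergodicity on $W$, and \eqref{eq:beta} gives
geometric $\beta$-mixing.\qed

\section{Proof of Theorem \ref{th:garch}}\label{sec:garch}
We assume (K1) and (K2) and apply Section \ref{sec:geometry} to $F=\varphi$ and $O=\R^d$. Thus the observations take the place
of the noise. In this section $V(y)$ is the sum of the traces of the matrix blocks of $y\in S$ and the squared norms of its
vector blocks. We have $V\ge\tr C>0$, and the sublevel sets of $V$ are compact.

\subsection{Foster--Lyapunov Condition}
Put $\Phi=\sum_i\cA_i+\sum_j\cB_j$ and $M=\sum_{n\ge0}\Phi^n(I_d)\ge I_d$. Then $\Phi(M)=M-I_d\le\theta M$ for some
$\theta\in(0,1)$. In particular $\sum_j\cB_j(M)\le\theta M$. By positivity $\sum_j\cB_j$ therefore has spectral radius less
than one, and $\bar\Sigma=\sum_{n\ge0}(\sum_j\cB_j)^n(C)$ is well defined.

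\begin{lemma}\label{lem:garch}
There are $K$, $\rho$ and $b$ such that, for all $y\in S$, $n\ge1$ and $x\in(\R^d)^n$,
\[
P^nV(y)\le K\rho^nV(y)+b,\qquad|\varphi^n(y,x)-\varphi^n(T,x)|\le K\rho^nV(y).
\]
\end{lemma}
\begin{proof}
Let $r=\max(p,q)$, and let $\Phi_1,\dots,\Phi_r$ be positive linear maps with $\sum_i\Phi_i(M)\le\theta M$. Let
$a,a'\ge0$. Suppose that $m_n\in\Sym_d$ satisfies $m_n\le aM$ for $1\le n\le r$ and $m_n\le a'M+\sum_i\Phi_i(m_{n-i})$ for
$n>r$. Then induction gives
\begin{equation}\label{eq:compare}
m_n\le\Big(a\,\theta^{(n-r)/r}+\frac{a'}{1-\theta}\Big)M,\qquad n\ge1.
\end{equation}

First let $m_n=\E[\Sigma_n\mid Y_0=y]$ and $\Phi_i=\cA_i+\cB_i$, where missing maps are zero. By homogeneity
$|h_i(x)|\le K|x|^2$, and $\E[|X_n|^2\mid Y_0=y]\le\E|\epsilon_1|^2\tr m_n$ for $n\ge1$. So we can take $a=KV(y)$. By (K2) we
can take for $a'$ a constant with $C\le a'M$. Now \eqref{eq:compare} yields the first claim.

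Next, \eqref{eq:garch} is additive in the terms $h_i(X_{n-i})$ and affine in the matrices, and $h_i(0)=0$. Hence
$\varphi^n(y,x)-\varphi^n(T,x)=\varphi^n(y,0)-T$. For zero observations the matrices $\Delta_n=\Sigma_n-\bar\Sigma$ satisfy
$\Delta_n=\sum_j\cB_j(\Delta_{n-j})$ for $n>r$. The second claim follows from \eqref{eq:compare} with $m_n=\pm\Delta_n$,
$\Phi_i=\cB_i$, $a=KV(y)$ and $a'=0$.
\end{proof}

\subsection{The State Space}
Let $k$ be the smallest integer $k\ge0$ such that $\varphi^n(T,\cdot)$ has rank at most $k$ for all $n$. For $t\ge0$ let $D_t$
be the linear map which multiplies the matrix blocks by $t^2$ and the vector blocks by $t$. The homogeneity of the $h_i$ gives
\begin{equation}\label{eq:scaling}
\varphi^n(T,tx)=T+D_t\big(\varphi^n(T,x)-T\big).
\end{equation}

\begin{lemma}\label{lem:star}
We have $\varphi(W\times\R^d)\subseteq W$. For $y\in W$ the curve $c_y(t)=T+D_t(y-T)$ is horizontal. Every stationary solution
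of \eqref{eq:garch} satisfies $Y_0\in W$ almost surely.
\end{lemma}
\begin{proof}
The orbit of $T$ is invariant and $\varphi$ is continuous, which gives the first claim. For $y$ in the orbit, $c_y$ is
horizontal by \eqref{eq:scaling} and Lemma \ref{lem:horizontal} (i). This extends to the closure by Lemma
\ref{lem:horizontal} (iii). A stationary solution has $\Sigma_n\ge C$, so $Y_n\in S$. By Lemma \ref{lem:garch} the distance
from $Y_0$ to $\varphi^n(T,X_{1-n},\dots,X_0)\in W$ is at most $K\rho^nV(Y_{-n})$, which tends to zero in probability.
\end{proof}

\subsection{Conclusion of the Proof}
Since $\Sigma_n\ge C$, condition (K1) provides an open ball $B_0\subset\R^d$ around zero with the following property. For every
compact set $S_0\subset S$ and every $n$ there is $\varepsilon>0$ such that
\begin{equation}\label{eq:lower}
\mathbb P\big((X_1,\dots,X_n)\in A\mid Y_0=y\big)\ge\varepsilon\Leb(A\cap B_0^n)\qquad\text{for all }y\in S_0\text{ and Borel sets }A.
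\end{equation}
Indeed, on $B_0$ the conditional distribution of $X_i$ dominates a constant multiple of $(\det\Sigma_i)^{-1/2}\Leb$, and
$\Sigma_1,\dots,\Sigma_n$ stay bounded as long as $y\in S_0$ and the observations lie in $B_0$.

Choose $n$ such that $\varphi^n(T,\cdot)$ has a derivative of rank $k$ on a set of positive measure. By \eqref{eq:scaling}
the set of all such points is a cone, so its intersection $E$ with $B_0^n$ has positive measure. We apply Theorem
\ref{th:overlap} with $y^*=T$. By Lemma \ref{lem:star}, any two points of $W_\eta=\{z\in W:|z-T|<\eta\}$ are joined through
$T$ by a horizontal curve which stays at distance less than $\eta$ from $T$. Hence \eqref{eq:overlap} and \eqref{eq:lower} give
$\alpha'>0$ with
\[
\|P^n(z,\cdot)-P^n(z',\cdot)\|\le1-\alpha',\qquad z,z'\in W_\eta.
\]
Let $R>0$ and $S_0=\{y\in W:V(y)\le R\}$. By Lemma \ref{lem:garch} there is $j$ with $|\varphi^j(y,0)-T|<\eta/2$ for all
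$y\in S_0$. By uniform continuity there is a neighbourhood of zero in $B_0^j$ which $\varphi^j(y,\cdot)$ maps into $W_\eta$
for all $y\in S_0$. So \eqref{eq:lower} gives $\zeta>0$ with $P^j(y,W_\eta)\ge\zeta$ on $S_0$. Running two chains
independently for $j$ steps, we get
\[
\|P^{j+n}(y,\cdot)-P^{j+n}(y',\cdot)\|\le1-\zeta^2\alpha',\qquad y,y'\in S_0.
\]
Together with Lemma \ref{lem:garch}, this shows that Theorem \ref{th:harris} applies on $W$. It yields a unique invariant
distribution $\pi$ on $W$, geometric ergodicity, and $\pi(V)<\infty$. The last property gives $X_n\in L^2$ and
$\Sigma_n\in L^1$. By Lemma \ref{lem:star} there is no other stationary distribution.\qed

\appendix
\section{Lipschitz Maps}
We use the weak continuity of minors and Stokes' theorem. The latter is a special case of the homotopy formula in
\cite[Section 4.1]{Federer}, and we include its short proof.

\begin{theorem}[see \cite{Dacorogna}, Theorem 8.20]\label{th:minors}
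Let $\Omega\subset\R^N$ be open and bounded, and let $G_j:\Omega\to\R^D$ converge uniformly to $G$ with
$\sup_j\Lip(G_j)<\infty$. Then every minor of $DG_j$ converges to the corresponding minor of $DG$ in the sense of
distributions.
\end{theorem}

\begin{lemma}\label{lem:stokes}
Let $k\ge1$, let $B\subset\R^k$ be an open ball and let $G:[0,1]\times\bar B\to\R^D$ be Lipschitz. Let $\omega$ be a smooth
$k$-form on $\R^D$ whose support does not meet $G([0,1]\times\partial B)$. Then
\[
\int_BG(1,\cdot)^*\omega-\int_BG(0,\cdot)^*\omega=\int_{(0,1)\times B}G^*d\omega,
\]
where the pull-backs are defined almost everywhere.
\end{lemma}
\begin{proof}
Extend $G$ to $\R\times\R^k$ by composing it with the nearest point projection onto $[0,1]\times\bar B$. Let $G_\varepsilon$ be
its convolution with a product mollifier of width $\varepsilon$, and apply the classical Stokes theorem to
$G_\varepsilon^*\omega$ on $[-1,2]\times\bar B$. For small $\varepsilon$ the lateral boundary is mapped outside the support of
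$\omega$ and does not contribute. On the two end faces, $G_\varepsilon$ is a mollification of $G(0,\cdot)$ and $G(1,\cdot)$,
respectively. As $\varepsilon\to0$ the maps converge uniformly, and their derivatives converge boundedly and almost everywhere,
both in the cylinder and on the end faces. Finally, $G^*d\omega=0$ for $t\notin[0,1]$, because $G$ does not depend on $t$
there. The claim follows by dominated convergence.
\end{proof}

\section{Markov Chains}
We need the following form of Harris' theorem. The proof is that of Hairer and Mattingly \cite{HairerMattingly}. We repeat it
because our hypothesis is a pairwise overlap instead of a common minorant.

\begin{theorem}\label{th:harris}
Let $P$ be a Markov kernel on a Borel set $W\subseteq\R^D$ and let $V:W\to[0,\infty)$ be measurable. Suppose that
$P^nV\le K\rho^nV+b$ for some $b<\infty$ and all $n\ge1$, and that for every $R>0$ there are $n\ge1$ and $\alpha>0$ with
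\begin{equation}\label{eq:dobrushin}
\|P^n(y,\cdot)-P^n(y',\cdot)\|\le1-\alpha\qquad\text{whenever }V(y)+V(y')\le R.
\end{equation}
Then $P$ has a unique invariant probability measure $\pi$, we have $\pi(V)\le b$, and the chain is geometrically ergodic on
$W$, with this function $V$ in Definition \ref{def:erg}.
\end{theorem}
\begin{proof}
We may assume $b>0$. Total variation distances do not increase under $P$. So there is a power $Q=P^j$ for which
$QV\le V/4+b$ and \eqref{eq:dobrushin} holds with $R=8b$ and some $\alpha\in(0,1]$. Put $\theta=\alpha/(4b)$ and
$v=V(y)+V(y')$. Let $f$ be bounded and measurable with $|f(y)-f(y')|\le1+\theta v$ for all $y,y'$. A maximal coupling gives
\[
|Qf(y)-Qf(y')|\le\|Q(y,\cdot)-Q(y',\cdot)\|+\theta(v/4+2b).
\]
For $v\le8b$ the right-hand side is at most $(1-\alpha/2)(1+\theta v)$. For $v>8b$ it is at most
$1+\theta v/2\le\frac{1+\alpha}{1+2\alpha}(1+\theta v)$. By iteration there is $\kappa<1$ such that
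$\|P^n(y,\cdot)-P^n(y',\cdot)\|\le\kappa^{\lfloor n/j\rfloor}(1+\theta v)$ for all $n$. Integrating over $y'$ with respect to
$P(y,\cdot)$ bounds $\|P^n(y,\cdot)-P^{n+1}(y,\cdot)\|$ by a constant times $\kappa^{n/j}(1+V(y))$. Hence $P^n(y,\cdot)$
converges at this rate to an invariant probability measure $\pi$ which does not depend on $y$. Uniqueness follows, and the
drift condition gives $\pi(\min(V,N))\le b$ for all $N$.
\end{proof}

\end{document}
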